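\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\thm}[1]{\medskip\noindent{\it\textbf{#1}}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Rotating BTZ black holes in an arbitrary nonlinear electrodynamics:\\
classification and general solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary cyclic symmetric solutions of $(2+1)$-dimensional Einstein
gravity coupled to a nonlinear electrodynamics whose Lagrangian is given in advance.
We prove that every solution with a smooth horizon is of electric, hybrid or magnetic
type. In the Maxwell and Born--Infeld theories, and whenever the induction grows with
the field, only the electric type occurs, and the boosted electrostatic black hole is
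unique. The hybrid class is solved by quadratures for every Lagrangian. For the magnetic
type we construct four-parameter families of black holes that are not locally static,
find all theories with a hidden constant of motion quadratic in the velocities, and
obtain in elliptic functions the general solution of a three-parameter family of them.
The two solutions of Ca\~nate, Magos and Breton, whose Lagrangians contain the mass and
angular momentum and whose anti-de Sitter black holes have ring singularities, are
particular cases. In both the hybrid and the magnetic type we exhibit fixed theories whose
black holes have free mass, angular momentum and charges, BTZ asymptotics and bounded
curvature, and satisfy the null energy condition. For a class of theories violating that
condition, we find the mass above which a slightly overspun black hole becomes a
traversable wormhole.
\end{abstract}

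\maketitle

\section{Introduction}

The Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ} has horizons, a mass $M$
and an angular momentum $J$, although gravity in three dimensions has no local degrees
of freedom. Its charged versions are among the simplest anti-de Sitter (AdS) backgrounds
with matter. Nonlinear electrodynamics (NLED) is a natural source for them, since it can
remove the central singularity \cite{CG} and the logarithms of the Maxwell case. Regular
black holes have also been obtained with nonminimal couplings \cite{Bueno}.

Most rotating charged solutions come from a single construction. Cl\'ement
\cite{Clement96} and Mart\'{\i}nez, Teitelboim and Zanelli \cite{MTZ} boosted the static
Maxwell solution along the angular direction, and the same boost works for any NLED
\cite{KST,Hale}. Beyond it much less is known. Garc\'{\i}a \cite{Garcia} studied the
stationary cyclic symmetric (SCS) solutions of the Maxwell theory. Ca\~nate and Breton
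\cite{CB} classified the NLED fields allowed in SCS spacetimes and found rotating
wormholes for $L\propto\sqrt{-F}$. Recently Cataldo \cite{Cataldo} treated the static
wormholes of a general Lagrangian, leaving the stationary problem aside.

The closest work to this one is that of Ca\~nate, Magos and Breton \cite{CMB}, who found
two new rotating generalizations of the BTZ black hole. Their structural functions
contain $M$ and $J$, which therefore cannot be varied independently within one theory.
Both AdS black holes have a curvature singularity at a finite radius, and in both an
electromagnetic invariant diverges at the horizon. It was not known which of these
features are necessary, nor what other solutions exist.

In this work we fix the theory and look for its SCS solutions. We show that the
divergence at the horizon cannot be avoided by any black hole other than the boosted
electrostatic one. The other two features can be removed. Each solution of \cite{CMB}
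is a special member of a general solution that we obtain explicitly, and these general
solutions include black holes with free parameters and bounded curvature.

The paper is arranged as follows. Section II gives the field equations, the
classification of horizons and the uniqueness result. Section III solves the hybrid class
for an arbitrary Lagrangian and describes its black holes and wormholes. Section IV
treats the magnetic type. Section V summarizes the results and their limits, and two
appendices contain the longer computations.

\section{Field equations of Einstein--NLED gravity in $(2+1)$ dimensions}

We use the action of \cite{CMB},
\begin{equation}
\int d^3x\sqrt{-g}\left(\frac{R-2\Lambda}{16\pi}+\frac{L(F)}{4\pi}\right),
\qquad F=\tfrac14 f_{\mu\nu}f^{\mu\nu},
\end{equation}
in which Maxwell theory is $L=-F$. With $P_{\mu\nu}=L_Ff_{\mu\nu}$ and the one-form
$h={*P}$, the field equations are
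\begin{equation}\label{EL}
G_{\mu\nu}+\Lambda g_{\mu\nu}=2\left(Lg_{\mu\nu}-L_Ff_{\mu\alpha}f_\nu{}^{\alpha}\right),
\qquad df=0,\qquad dh=0 .
\end{equation}
In the Hamiltonian description \cite{Pleban} one uses $\PP=L_F^2F=-\frac12h_\mu h^\mu$
and $\HH(\PP)=2FL_F-L$, with $\HH_\PP=1/L_F$. Then
\begin{equation}\label{EH}
G_{\mu\nu}=-(\Lambda+2\HH)\,g_{\mu\nu}-2\HH_\PP\,h_\mu h_\nu ,
\end{equation}
and the null energy condition (NEC) is $\HH_\PP\le0$. A theory may be specified by $L$ or
by $\HH$; the other function may then have several branches, as is common in NLED
\cite{Bronnikov}.

\subsection{The two classes of stationary cyclic fields}

Let $x^a=(t,\phi)$, $\lambda_{ab}=g(\partial_a,\partial_b)$ and $\Delta=-\det\lambda$.
Contracting the volume form with the two commuting Killing vectors gives a closed
one-form $d\rho$ of squared norm $\Delta$. In the exterior region $\Delta>0$ the metric is
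\begin{equation}\label{metric}
ds^2=\lambda_{ab}(\rho)\,dx^adx^b+\frac{d\rho^2}{\Delta}.
\end{equation}
This is the gauge of Cl\'ement \cite{Clement93}. A prime will denote $d/d\rho$.

We assume throughout that $f$ and $P$ are nonzero, smooth in the exterior and invariant
under the symmetries, and that $L_F$ is finite and nonzero except at isolated radii. Then
$f_{t\phi}=c$, $h_t=a$ and $h_\phi=b$ are constants, and $G_{\rho a}=0$ gives $ac=bc=0$.
These are the two classes of \cite{CB}, with a different normalization of the constants.
The reduced equations below are derived in Appendix I.

\begin{enumerate}
\item {\bf Class 1:} $f=c\,dt\wedge d\phi$. Here $F=-c^2/(2\Delta)$, and
\begin{equation}\label{class1}
\lambda''=4V_\Delta\,\lambda,\qquad -\det\lambda'=4V,\qquad
V(\Delta)\equiv-\Lambda+2L\!\left(-\frac{c^2}{2\Delta}\right).
\end{equation}
The eigenvalues of the Einstein tensor are $V$ and $V+2\Delta V_\Delta$.

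\item {\bf Class 2:} $h=a\,dt+b\,d\phi$. Here
\begin{equation}\label{class2}
\Delta\,\lambda_{ab}''=4\HH_\PP\left(h_ah_b+2\PP\lambda_{ab}\right),\qquad
\det\lambda'=4(\Lambda+2\HH).
\end{equation}
Choose linear combinations $x,y$ of $t,\phi$ such that $h=q\,dy$ and
$dx\wedge dy=d\phi\wedge dt$. The components $A\equiv\lambda_{xx}$ and $\lambda_{xy}$
obey the same linear equation, so the twist of $\partial_x$,
\begin{equation}\label{twist}
j=\lambda_{xx}\lambda_{xy}'-\lambda_{xy}\lambda_{xx}',
\end{equation}
is constant. Where $A\neq0$ we write
\begin{equation}\label{ABw}
ds^2=A\,(dx+w\,dy)^2+B\,dy^2-\frac{d\rho^2}{AB},\qquad
U(B)\equiv-\Lambda-2\HH\!\left(-\frac{q^2}{2B}\right).
\end{equation}
Then $\PP=-q^2/(2B)$, and (\ref{class2}) becomes
\begin{equation}\label{AB}
A''=-4U_B,\qquad B''=-\frac{2j^2}{A^3},\qquad A'B'=\frac{j^2}{A^2}-4U,\qquad
w'=\frac{j}{A^2}.
\end{equation}
The eigenvalues of the Einstein tensor are $U$ (twice) and $U+2BU_B$. The NEC is
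$U_B\ge0$.
\end{enumerate}
In three dimensions the Einstein tensor determines the Riemann tensor. In both classes,
therefore, all polynomial curvature invariants are bounded when these eigenvalues are.

\subsection{Behavior of the invariants $F$ and $\PP$ at a horizon}

By a \emph{horizon} we mean a null hypersurface that bounds the exterior, is formed by
two-dimensional orbits of the symmetries, and across which the metric and the Killing
vectors are smooth. It may be degenerate, and no condition is placed there on the
electromagnetic field. On a horizon $d\rho\ne0$, so $\lambda$ is a smooth function of
$\rho$, and at the horizon it is nonnegative and of rank one.

Conversely, a zero of $\Delta$ at which $\lambda$ has these properties is a horizon.
After a linear change of the $x^a$ we have
$\lambda=-(\Delta/r^2)dt^2+r^2(d\phi+\omega\,dt)^2$ with $r>0$. Setting
$d\tilde t=dt+r\,d\rho/\Delta$ and $d\tilde\phi=d\phi-\omega r\,d\rho/\Delta$ gives the
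smooth metric
\begin{equation}\label{EF}
ds^2=-\frac{\Delta}{r^2}\,d\tilde t^{\,2}+\frac2r\,d\tilde t\,d\rho
+r^2\left(d\tilde\phi+\omega\,d\tilde t\right)^2 .
\end{equation}

\thm{Theorem 1.} In any NLED, an SCS solution with a horizon is of exactly one of the
following types.
\begin{enumerate}
\item[(i)] \emph{Electric.} Both $F$ and $\PP$ are bounded at the horizon. The field is
of class 2 with $j=0$. In suitable linear combinations $x,y$ of $t,\phi$, the metric is
\begin{equation}\label{static}
ds^2=-N^2dx^2+\frac{dr^2}{N^2}+r^2dy^2,\qquad
N^2=-\Lambda r^2-4\int^r\HH\!\left(-\frac{q^2}{2\xi^2}\right)\xi\,d\xi ,
\end{equation}
or else the product of a two-dimensional space of constant curvature with a flat
direction.
\item[(ii)] \emph{Hybrid.} The field is of class 1, and at the horizon $F\to-\infty$ and
$\PP\to0$.
\item[(iii)] \emph{Magnetic.} The field is of class 2, and at the horizon
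$\PP\to+\infty$ and $F\to0$. If $j\neq0$, the solution is not locally static.
\end{enumerate}

\pf In class 1, $F=-c^2/(2\Delta)\to-\infty$. Since $\lambda$ is smooth and nonzero,
(\ref{class1}) shows that $V_\Delta=c^2L_F/\Delta^2$ is bounded. Hence
$\PP=-\Delta^3V_\Delta^2/(2c^2)\to0$.

In class 2, suppose first that $A\equiv0$. Then $\PP\equiv0$ and
$\lambda_{yy}''=4q^2\HH_\PP(0)/\Delta$, which is unbounded as $\Delta\to0$. So this case
has no horizon. Otherwise, wherever (\ref{ABw}) applies,
\begin{equation}\label{Finv}
F=\HH_\PP^2\,\PP=-\frac{B^3U_B^2}{2q^2}=-\frac{B^3(A'')^2}{32\,q^2}.
\end{equation}

Suppose that $A=0$ at the horizon. Since $\det\lambda=0$ there, $\lambda_{xy}$ vanishes
too, and so $j=0$. This is the familiar vanishing of the twist on a Killing horizon
\cite{Carter}. The solutions $\lambda_{xy}$ and $A$ of one linear equation now have zero
Wronskian, so $w$ is constant and can be absorbed in $x$. Then $B=\lambda_{yy}$ is
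positive at the horizon, because $\lambda$ has rank one. Thus $\PP$ is bounded, and so is
$F$ by (\ref{Finv}). Moreover $B''=0$. If $B'\neq0$ we normalize $B=2\rho=r^2$, and
$A'=-2U$ gives (\ref{static}) with $N^2=-A$. If $B'=0$, then $A''$ is constant and the
metric is a product.

Suppose that $A>0$ at the horizon. Then $B=-\Delta/A\to0^-$, so $\PP\to+\infty$, and
$F\to0$ by (\ref{Finv}).

Finally let $j\ne0$. Since $B''\neq0$, we have $U_BB'\neq0$ on a dense set. There the
double eigenvalue $U$ of the Einstein tensor has a nonzero gradient, and the simple
eigenvalue has the eigenvector $\partial_y-w\partial_x$. Any Killing vector is therefore
tangent to the orbits and preserves an orthonormal frame, so it is a constant combination
of $\partial_x$ and $\partial_y$. A static Killing vector is an eigenvector of the Einstein
tensor. Since $w'\neq0$, the only candidate is $\partial_x$, whose twist is $j\neq0$.
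\eop

\subsection{Uniqueness of the boosted electrostatic black hole}

Writing (\ref{static}) in the coordinates $t,\phi$, with $\phi$ periodic, is the boost
construction of \cite{Clement96,MTZ,KST}. The limits in (ii) and (iii) give at once the
following result.

\thm{Corollary 1.} Suppose that $F$ and $\PP$ are bounded near the horizon, or that
$|\PP|$ is an increasing function of $|F|$ for each sign of $F$. Then, apart from the
product spaces, every SCS solution with a horizon is a boosted electrostatic solution.
\medskip

The second hypothesis says that the induction grows with the field. It holds for the
Maxwell and Born--Infeld theories and for $L\propto|F|^n$ with $n>1/2$. The two black
holes of \cite{CMB} are of types (ii) and (iii), to which we now turn.

\section{The hybrid generalization of the rotating BTZ black hole}

For the Maxwell theory the general solution of class 1 is given in \cite{Garcia}. For an
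arbitrary Lagrangian it is the following.

\thm{Theorem 2.} The general solution of (\ref{class1}) in the exterior is
\begin{equation}\label{gen1}
\lambda=\sqrt\Delta\;\Gamma e^{-sK},\qquad s'=-\frac1\Delta,\qquad
\Delta'^2=4\Phi,\qquad\Delta''=2\Phi_\Delta,\qquad
\Phi(\Delta)\equiv\kappa^2+4\Delta V(\Delta).
\end{equation}
Here $\Gamma$ and $K$ are constant matrices, $\Gamma$ and $\Gamma K$ are symmetric,
$\det\Gamma=-1$, ${\rm tr}\,K=0$, and $\kappa^2=-\det K$ may have either sign.

\pf The matrix $\Delta\lambda^{-1}\lambda'=-{\rm adj}(\lambda)\lambda'$ has trace
$\Delta'$, so it equals $\frac12\Delta'\,{\bf 1}+K$ with $K$ traceless. Its determinant
and its derivative give the identities
\begin{equation}
-\Delta\det\lambda'=\tfrac14\Delta'^2-\kappa^2,\qquad
\tfrac12\Delta''\,{\bf 1}+K'=-(\det\lambda')\,{\bf 1}+\Delta\lambda^{-1}\lambda''.
\end{equation}
Hence (\ref{class1}) is equivalent to $K'=0$, $\Delta'^2=4\Phi$ and
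$\Delta''=2\Phi_\Delta$. Integrating
$\lambda'=\lambda(\frac12\Delta'\,{\bf 1}+K)/\Delta$ gives the stated form of $\lambda$.
\eop

The first solution of \cite{CMB} is a case of (\ref{gen1}). Call its parameters $M_0$,
$J_0$ and $\epsilon$ (the $c^\lambda$ of that paper). Substituting its metric and
structural function gives
\begin{equation}
\Delta=\frac{J_0^2}{4}-M_0r^2-\Lambda r^4,\qquad
L=\frac{\epsilon\,(J_0^2+4\Lambda r^4)}{2\,(J_0^2-2M_0r^2)^2},\qquad
\kappa^2=M_0^2+\Lambda J_0^2-\epsilon .
\end{equation}
There $\kappa^2$ is tied to the constants in $L$, whereas in (\ref{gen1}) it is free.

\subsection{BTZ asymptotics and the uncharged limit}

For the rest of this section let $\Lambda=-1/l^2$ and $L=O(|F|^n)$ as $F\to0^-$, with
$n>1/2$. This includes every theory with a Maxwell limit. Consider a solution that
extends to $\Delta\to\infty$, where we put $s=0$, and has $\Gamma_{\phi\phi}>0$. By
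rescaling $t$ and shifting $\phi$ by a multiple of $t$ we can arrange that
\begin{equation}
\Gamma=\begin{pmatrix}-1/l&0\\0&l\end{pmatrix},\qquad
K=\begin{pmatrix}M&-J\\J/l^2&-M\end{pmatrix},\qquad\kappa^2=M^2-\frac{J^2}{l^2},
\end{equation}
for some constants $M$ and $J$. The metric is then
\begin{equation}\label{sol1}
ds^2=\sqrt\Delta\left[-\frac{C-MS}{l}\,dt^2-\frac{2JS}{l}\,dt\,d\phi
+l\,(C+MS)\,d\phi^2\right]+\frac{d\Delta^2}{4\Delta\Phi},
\end{equation}
with
\begin{equation}\label{s}
C=\cosh\kappa s,\qquad S=\frac{\sinh\kappa s}{\kappa},\qquad
s=\int_\Delta^\infty\frac{d\xi}{2\xi\sqrt{\Phi(\xi)}} .
\end{equation}

\begin{itemize}
\item {\bf Limit $c\to0$.} Here $V=1/l^2$ and $S=l/(2\sqrt\Delta)$. With
$r^2=g_{\phi\phi}$, (\ref{sol1}) is the BTZ metric with parameters $M$ and $J$.

\item {\bf Limit $\Delta\to\infty$.} Here
$s=\frac{l}{2\sqrt\Delta}\left[1+O(\Delta^{-n})+O(\Delta^{-1})\right]$, so
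$r^2=l\sqrt\Delta+\frac12Ml^2+o(1)$ and
\begin{equation}
g_{tt}=-\frac{r^2}{l^2}+M+o(1),\qquad g_{t\phi}=-\frac J2+o(1),\qquad
g^{rr}=\frac{r^2}{l^2}-M+o(1).
\end{equation}
No logarithms appear, and $M$ and $J$ are the BTZ mass and angular momentum.
\end{itemize}

\subsection{Black holes}

Suppose that $V$ is smooth and positive for $0\le\Delta<\infty$. In particular, $L$ is a
smooth function of $1/F$ at $F=-\infty$. Let $M>|J|/l$ and $\kappa>0$. Then
$\Phi\ge\kappa^2$, so $\Delta$ reaches zero at a finite $\rho$, with slope $2\kappa$. The
matrix $\lambda$ is smooth there, because it solves the linear equation (\ref{class1}).
Also $g_{\phi\phi}>0$ in the whole exterior.

As $\Delta\to0$ we have $S/C\to1/\kappa$, and comparing $s$ with its value at $c=0$ shows
that $g_{\phi\phi}$ tends to
\begin{equation}
r_h^2=\frac{l^2(M+\kappa)}{2}\,
\exp\left[-\frac\kappa2\int_0^\infty\frac{d\Delta}{\Delta}
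\left(\frac1{\sqrt{\kappa^2+4\Delta/l^2}}-\frac1{\sqrt{\Phi}}\right)\right]>0 .
\end{equation}
So $\Delta=0$ is a horizon. Its angular velocity is $J/[l^2(M+\kappa)]$, as for BTZ, and
by (\ref{EF}) its surface gravity is $\kappa/r_h$. Each such theory thus has a family of
black holes with $M$, $J$ and $c$ free.

The ring singularity of \cite{CMB} is absent in the following example, a rational
Lagrangian of the kind proposed by Kruglov \cite{Kruglov}:
\begin{equation}\label{rational}
L=-\frac{F}{1-\beta F},\quad\beta>0,\qquad
V=\frac1{l^2}+\frac{c^2}{\Delta+\Delta_*},\quad\Delta_*=\frac{\beta c^2}{2}.
\end{equation}
It has the Maxwell limit and satisfies the NEC, and $s$ is an elliptic integral.

\thm{Corollary 2.} In the theory (\ref{rational}), for all $M>|J|/l$ and $c\neq0$, the
metric (\ref{sol1}) extends analytically to all real $\rho$. It has two horizons and
bounded curvature invariants.

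\pf The function $\Phi=\kappa^2+4\Delta/l^2+4c^2\Delta/(\Delta+\Delta_*)$ increases from
$-\infty$ to $+\infty$ on $(-\Delta_*,\infty)$. It has one root $\Delta_0$ there, which is
simple and negative. Hence $\Delta(\rho)$ is analytic on the whole line, is even about its
minimum $\Delta_0$, and has two simple zeros. It stays away from the pole of $V$, so $V$
and $\Delta V_\Delta$ are bounded, and $\lambda$ is analytic by (\ref{class1}).

It remains to check the inner zero. In a basis of eigenvectors of $K$ we have
$\lambda={\rm diag}(\lambda_+,\lambda_-)$, with
$\lambda_\pm'/\lambda_\pm=(\Delta'\pm2\kappa)/(2\Delta)$. Thus $\lambda_+$ vanishes only at
the outer zero, where $\Delta'=2\kappa$, and $\lambda_-$ only at the inner one. Since the
outer zero is a horizon, both are positive in between. So $\lambda$ is nonnegative and of
rank one at the inner zero. \eop

As in the BTZ geometry, $g_{\phi\phi}$ eventually vanishes, at or behind the inner
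horizon. The curvature is regular there.

\subsection{Wormholes}

Now suppose that the largest root $\Delta_0$ of $\Phi$ is positive and simple, and put
$s_0=s(\Delta_0)$. Then $\Delta(\rho)$ bounces at $\Delta_0$ and grows without bound on
both sides, while $s$ runs from $0$ to $2s_0$. There is no horizon, and $F$ and $\PP$ are
finite.

\thm{Theorem 3.} This solution is a traversable wormhole \cite{MT}, with two
asymptotically BTZ ends and no closed causal curves, if and only if $C+MS>0$ for
$0\le s\le2s_0$. For $\kappa^2=-\nu^2<0$, with $\nu>0$, the condition is
\begin{equation}\label{whcond}
2\nu s_0<\frac\pi2+\arctan\frac M\nu .
\end{equation}

\pf If $C+MS$ vanishes at an interior point, the orbits of $\partial_\phi$ there are
closed null curves. If it vanishes only at $2s_0$, then $\partial_\phi$ is null on the
second boundary, which is therefore not of BTZ form. If it is positive, then
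$g^{tt}=-g_{\phi\phi}/\Delta<0$, so $t$ is a time function. The second end has the form
(\ref{gen1}) with $\Gamma$ replaced by $\Gamma e^{-2s_0K}$, whose $\phi\phi$ entry is
positive, so it is asymptotically BTZ. The radius $\sqrt{g_{\phi\phi}}$ diverges at both
ends and has a positive minimum, the throat. For $\kappa^2=-\nu^2$ we have
$C+MS=\cos\nu s+(M/\nu)\sin\nu s$, whose first positive zero gives (\ref{whcond}). \eop

Reference \cite{CMB} suggests that raising $J$ through $Ml$ turns a black hole into a
wormhole. There this changes the Lagrangian. We can now decide the question among the
stationary solutions of one theory.

\thm{Corollary 3.} Let $V$ be smooth, positive, nondecreasing and nonconstant on
$[0,\infty)$, and define
\begin{equation}
\frac1{M_*}=\int_0^\infty\frac{V_\Delta\,d\Delta}{2\sqrt\Delta\,V^{3/2}} .
\end{equation}
Fix $c$ and $M>0$. For $|J|<Ml$ the solution is a black hole. For $|J|>Ml$ sufficiently
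close to $Ml$, it is a traversable wormhole if $M>M_*$, and it has closed timelike curves
if $M<M_*$.

\pf The first claim was shown above. For $|J|>Ml$ use the increasing variable
$z=2\sqrt{\Delta V}$, so that $\Phi=z^2-\nu^2$. Put
$\chi=d\ln\sqrt V/d\ln z=\Delta V_\Delta/(V+\Delta V_\Delta)$. Then
\begin{equation}
2\nu s_0=2\nu\int_\nu^\infty\frac{(1-\chi)\,dz}{z\sqrt{z^2-\nu^2}}
=\pi-2\nu\int_0^\infty\frac{\chi}{z^2}\bigg|_{z=\sqrt{\nu^2+\xi^2}}d\xi .
\end{equation}
Since $0\le\chi<1$ and $\chi=O(z^2)$ at $z=0$, the last integrand is bounded by a constant
times $\min(1,\xi^{-2})$. Dominated convergence gives
\begin{equation}
\lim_{\nu\to0}\frac{\pi-2\nu s_0}{\nu}=2\int_0^\infty\frac{\chi\,dz}{z^2}=\frac1{M_*}.
\end{equation}
Condition (\ref{whcond}) reads $\pi-2\nu s_0>\arctan(\nu/M)$. For small $\nu$ it holds if
$M>M_*$. If $M<M_*$ it is strictly reversed, and $g_{\phi\phi}$ becomes negative. \eop

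These theories violate the NEC, as a wormhole requires. An example is $L=F/(1-\beta F)$
with $\beta>2l^2$. Since $V$ depends only on $\Delta/c^2$, the threshold $M_*$ is
proportional to $|c|$.

\section{The magnetic generalization of the rotating BTZ black hole}

For $j\neq0$ the functions $A$ and $B$ are coupled. With $Z=j^2/A^2-4U(B)$, the first
three equations of (\ref{AB}) are
\begin{equation}\label{Z}
A''=Z_B,\qquad B''=Z_A,\qquad A'B'=Z .
\end{equation}
They describe the zero-energy motion for the Lagrangian $A'B'+Z$, so one further constant
of motion makes them integrable.

\subsection{A hidden constant of motion and the general solution}

\thm{Theorem 4.} Let $j\neq0$ and $U_B\neq0$. The system (\ref{Z}) has a nontrivial
constant of motion of degree at most two in $A'$ and $B'$ if and only if
\begin{equation}\label{cond}
U_B=\alpha\,|p(B)|^{-3/2},
\end{equation}
where $\alpha$ is a constant and $p$ is a polynomial of degree at most two. Such a
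constant of motion is
\begin{equation}\label{I}
I=p\,A'^2-p_B\,AA'B'+\tfrac12p_{BB}\,A^2B'^2+\frac{2j^2p_B}{A}+8A\,p\,U_B .
\end{equation}
\medskip

The proof is in Appendix II. We integrate the case $p=(B-B_0)^2+k>0$ with $k\neq0$.
Absorbing a constant in $\Lambda$, it is the theory
\begin{equation}\label{theory}
\HH(\PP)=-\frac\gamma2\left(1+\frac{\mathcal Y}{\sqrt{\mathcal Y^2+k_0}}\right),
\qquad\mathcal Y=-\frac1{2\PP}-\beta_0 ,
\end{equation}
with couplings $\gamma$, $\beta_0$ and $k_0$, and with either branch of the root. Setting
$B_0=q^2\beta_0$, $k=q^4k_0$ and $Y=B-B_0$, we have
$U=-\Lambda+\gamma\,(1+Y/\sqrt{Y^2+k})$.

\thm{Theorem 5.} In the theory (\ref{theory}), the general class 2 solution with $A\ne0$
is (\ref{ABw}) with
\begin{equation}\label{sol2}
A^2=\frac{uv}{k},\qquad B=B_0+\frac{u-v}{2A},\qquad
w=jk\int\left(\frac1u+\frac1v\right)d\tau,\qquad d\rho=(u+v)\,d\tau .
\end{equation}
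Here $u(\tau)$ and $v(\tau)$ are elliptic functions, or degenerations of them, satisfying
\begin{equation}\label{uv}
\dot u^2=8u\left[j^2k+Eu+4(\Lambda-2\gamma)u^2\right],\qquad
\dot v^2=8v\left[-j^2k+Ev-4\Lambda v^2\right],
\end{equation}
and $j$ and $E$ are arbitrary constants. A constant $u$ or $v$ must lie at a double root
of its cubic.

\pf Define $u=A(\sqrt{Y^2+k}+Y)$ and $v=A(\sqrt{Y^2+k}-Y)$, which gives the first two
relations of (\ref{sol2}). From $u'/u+v'/v=2A'/A$ and $u'/u-v'/v=2B'/\sqrt{Y^2+k}$ we find
\begin{equation}
A'B'=\frac{u+v}{8}\left(\frac{u'^2}{u^2}-\frac{v'^2}{v^2}\right),\qquad
(u+v)\,Z=\left[\frac{j^2k}{u}+4(\Lambda-2\gamma)u\right]
+\left[\frac{j^2k}{v}+4\Lambda v\right].
\end{equation}
This is a Liouville system \cite{Whittaker}. In the parameter $\tau$, its zero-energy
motions are those of the Lagrangian $\frac18(\dot u^2/u^2-\dot v^2/v^2)+(u+v)Z$, which is
the sum of two independent parts. Their energies are $E$ and $-E$, which is (\ref{uv}).
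Finally $\dot w=j(u+v)/A^2$. \eop

The second solution of \cite{CMB}, with parameters $M_0$, $J_0$ and $\epsilon$ (the $a^s$
of that paper), is recovered for
\begin{equation}
B_0=M_0,\quad k=\Lambda J_0^2,\quad\gamma=\frac{\epsilon}{8\Lambda};\qquad
j=J_0,\quad E=4\Lambda J_0^2,\quad u=2\Lambda r^4,\quad v=\frac{J_0^2}{2}.
\end{equation}
It is the exceptional orbit on which $v$ rests at a double root. This also explains its
ring singularity. On that orbit $k$ has the sign of $\Lambda$, so in AdS the function $U$
diverges at $Y^2=-k$. In the general solution the signs of $k$ and $\Lambda$ are unrelated.

\subsection{Black holes with bounded curvature}

The existence of black holes does not depend on integrability. Let $\Lambda=-1/l^2$. We
call a theory \emph{admissible} if $U$ is smooth for all real $B$, the NEC $U_B\geq0$
holds, and
\begin{equation}
U\to1/l^2,\qquad U_B,\ U_{BB}=O(|B|^{-3})\qquad\text{as }B\to-\infty .
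\end{equation}
These conditions on $\HH$ do not depend on $q$. We put
$\mathcal U=\int_{-\infty}^0(U-l^{-2})\,dB$, which is finite and proportional to $q^2$.

Take $h=a\,dt+b\,d\phi$, with electric charge $b$ and magnetic parameter $a>|b|/l$, and set
\begin{equation}
q=\sqrt{a^2-b^2/l^2},\qquad y=\frac{at+b\phi}{q},\qquad x=\frac{a\phi+bt/l^2}{q}.
\end{equation}
Given $M$ and $J$, define $m$ and $j$ by
\begin{equation}\label{mj}
m\mp\frac jl=\left(M\mp\frac Jl\right)\frac{al\mp b}{al\pm b}.
\end{equation}

\thm{Theorem 6.} In an admissible theory, for every $(M,J,a,b)$ with $a>|b|/l$ there is a
unique solution of (\ref{AB}) such that
\begin{equation}\label{asy}
A=2\rho+o(1),\qquad B=-\frac{2\rho}{l^2}+m+o(1),\qquad w=o(1)\qquad(\rho\to\infty).
\end{equation}
It is asymptotically BTZ with mass $M$ and angular momentum $J$. If $j\neq0$ and
\begin{equation}\label{bound}
m>\frac{5|j|}{4l}+\frac43\,l^2\,\mathcal U ,
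\end{equation}
it is a black hole that is not locally static and has no closed causal curves in its
exterior. The region $A>0$ contains exactly two horizons. The metric and $f$ are smooth
across both, and $F$ and the curvature invariants are bounded in that region.

\pf {\it Existence.} The equations for $A''$ and $B''$ together with (\ref{asy}) are
equivalent to
\begin{equation}
A=2\rho-4\int_\rho^\infty(\xi-\rho)\,U_B(B(\xi))\,d\xi,\qquad
B=-\frac{2\rho}{l^2}+m-2j^2\int_\rho^\infty\frac{\xi-\rho}{A(\xi)^3}\,d\xi .
\end{equation}
Consider continuous pairs on $[\rho_1,\infty)$ within unit distance of
$(2\rho,\,m-2\rho/l^2)$. The integrals and their Lipschitz constants are $O(1/\rho_1)$, so
for large $\rho_1$ this is a contraction. The quantity $A'B'-Z$ is constant and tends to
zero, so the constraint holds. We take $w=-j\int_\rho^\infty A^{-2}d\xi$.

Up to terms $O(1/\rho)$, the matrix $\lambda$ is that of the BTZ metric with parameters
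$m,j$ in the coordinates $y,x$. Its growing part is proportional to
$dx^2-dy^2/l^2=d\phi^2-dt^2/l^2$. Its constant traceless part is
$\frac14\sum_\pm(m\mp j/l)(dy\pm l\,dx)^2$. Since
$dy\pm l\,dx=(a\pm b/l)(dt\pm l\,d\phi)/q$, Eq.~(\ref{mj}) shows that the parameters in the
coordinates $t,\phi$ are $M$ and $J$.

{\it Continuation.} From $A''\le0$ we get $A'\ge2$. While $A$ stays away from zero, $B''$
is bounded, so on finite intervals $B$ and $A''$ are bounded. The solution thus continues
inward until $A=0$, at a finite $\rho_0$. For $j\ne0$ the function $B$ is strictly concave
and bounded above. Hence $U_B$ and $A'$ are bounded, and $A\le{\rm const}\,(\rho-\rho_0)$.
Integrating $B''=-2j^2/A^3$ twice shows that $B\to-\infty$ as $\rho\to\rho_0$. Therefore
$B$ has exactly two zeros, both simple, provided it is positive somewhere.

{\it Horizons.} On $A\ge A_1\equiv|j|l$ put $\zeta=j^2l^2/(4A^2)\le\frac14$,
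$\sigma=-B'$ and $\delta=U-l^{-2}\ge0$. The constraint reads
$A'\sigma=4(1-\zeta)/l^2+4\delta$, so $\sigma>0$ and
\begin{equation}
\frac{d\ln\sigma}{dA}=\frac{2j^2}{A^3A'\sigma}\le\frac{d\ln(1-\zeta)}{dA}.
\end{equation}
As $\sigma\to2/l^2$ at infinity, it follows that $\sigma\ge2(1-\zeta)/l^2$. Then
\begin{equation}
-\frac{dA}{dB}=\frac{A'\sigma}{\sigma^2}
\le\frac{l^2}{1-\zeta}\left(1+\tfrac43l^2\delta\right).
\end{equation}
Multiply by $(1-\zeta)/l^2$, integrate from $A_1$ to infinity, and use $B+A/l^2\to m$.
With $B_1=B(A_1)$ the result is
\begin{equation}
m\le B_1+\frac{5|j|}{4l}+\frac43\,l^2\int_{-\infty}^{B_1}\delta\,dB .
\end{equation}
If $B_1\le0$ this contradicts (\ref{bound}). So $B$ has two zeros, the outer one at
$A_h>|j|l$. At both, $\lambda$ is smooth, nonnegative and of rank one, so both are
horizons. By Theorem 1 the solution is not locally static.

{\it Causality and regularity.} Equations (\ref{AB}) give
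$\lambda''=-4U_B\,(dx+w\,dy)^2$. Thus $g_{\phi\phi}$ is concave, with slope $2$ at
infinity, and so it is increasing. At the outer horizon it equals $A_h(a+wb)^2/q^2$. This
is positive, because $A'\geq2$ gives $|w|\le|j|/(2A_h)<1/(2l)$ there. Hence
$g_{\phi\phi}>0$ in the exterior, and $t$ is a time function.

The field is $f=\pm(BU_B/q)\,d\rho\wedge(dx+w\,dy)$, which is smooth in the coordinates
(\ref{EF}). Finally $U$, $BU_B$ and $B^3U_B^2$ are bounded when $B$ is bounded above, and
this bounds the curvature invariants and $F$. \eop

For $b=0$ we have $A=r^2$ and $j=J$, and the boundary $A=0$ is the surface $r=0$ familiar
from the BTZ geometry.

The theory (\ref{theory}) with $\gamma>0$, $k_0>0$ and the positive root is admissible,
with $\mathcal U=\gamma q^2(\sqrt{\beta_0^2+k_0}-\beta_0)$. Its four-parameter family of
black holes is therefore given in closed form by (\ref{sol2}) and (\ref{uv}). To fix the
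constants, place infinity at $\tau\to0^-$, where $v\simeq2A^2/l^2$ has a double pole and
$w$ vanishes. There $u=\frac12kl^2\left[1+l^2(m-B_0)/A+O(A^{-2})\right]$, so
\begin{equation}
u(0)=\frac{kl^2}{2},\qquad\dot u(0)=-2kl^2(m-B_0),\qquad
E=2\left[(m-B_0)^2-\frac{j^2}{l^2}+k\,(1+2\gamma l^2)\right].
\end{equation}
For $\gamma=0$ the solution is the BTZ metric.

\section{Summary}

For an arbitrary NLED, the SCS solutions with a horizon fall into three types. The boosted
electrostatic black hole is the only one with both $F$ and $\PP$ finite at the horizon,
and the only one at all when the induction grows with the field.

The hybrid class is solved for every Lagrangian by (\ref{gen1}). With the rational
Lagrangian (\ref{rational}) it gives asymptotically BTZ black holes without curvature
singularities for all $M>|J|/l$ and all charges. It also gives an exact criterion for
rotating wormholes, and a mass threshold for the passage from black hole to wormhole
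within one theory.

In the magnetic type, every admissible theory has a four-parameter family of black holes
that no boost of a static solution can produce. The theories with a quadratic hidden
constant are those of (\ref{cond}), and for (\ref{theory}) the general solution is
explicit. The two solutions of \cite{CMB} are special members of the general solutions
(\ref{gen1}) and (\ref{sol2}).

These results have the following limits. For $j\neq0$ and a general $\HH$ we have not
reduced (\ref{AB}) to quadratures, and Theorem 6 covers only $|b|<la$. At hybrid and
magnetic horizons one of the invariants diverges, as in \cite{CMB}, although the metric
and the energy--momentum tensor are smooth. By Corollary 1 such black holes need a
nonmonotonic constitutive relation, and we make no claim about their stability. Corollary 3
compares stationary solutions, and does not show that the transition occurs dynamically.

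\section*{Appendix I: The reduced field equations}

The orbits in (\ref{metric}) are flat, with extrinsic curvature
$\mathcal K=\frac12\sqrt\Delta\,\lambda^{-1}\lambda'$. The Gauss--Codazzi and Ricci
equations give $G_{\rho a}=0$ and
\begin{equation}
G^\rho{}_\rho=\det\mathcal K=-\tfrac14\det\lambda',\qquad
R^a{}_b=-\tfrac12\left[(\Delta\lambda^{-1}\lambda')'\right]^a{}_b .
\end{equation}
Using $\Delta\lambda^{-1}=-{\rm adj}\,\lambda$, the second relation becomes
$R_{ab}=-2G^\rho{}_\rho\lambda_{ab}-\frac12\Delta\lambda_{ab}''$. In three dimensions
$R_{\mu\nu}=G_{\mu\nu}-G^\alpha{}_\alpha\,g_{\mu\nu}$, so
\begin{equation}\label{master}
\Delta\lambda_{ab}''=-2\left[G_{ab}-\left(\lambda^{cd}G_{cd}-G^\rho{}_\rho\right)\lambda_{ab}\right],
\qquad-\det\lambda'=4G^\rho{}_\rho .
\end{equation}
These relations determine every component of $G_{\mu\nu}$.

In class 1, $f_{ac}f_b{}^c=2F\lambda_{ab}$ and $2FL_F=-\Delta V_\Delta$. Equation
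(\ref{EL}) gives $G^\rho{}_\rho=V$ and $G_{ab}=(V+2\Delta V_\Delta)\lambda_{ab}$, and
(\ref{master}) becomes (\ref{class1}). In class 2, inserting (\ref{EH}) in (\ref{master})
gives (\ref{class2}). In both classes $df=dh=0$ holds identically.

For the metric (\ref{ABw}) put $\theta=dx+w\,dy$. Then $j=A^2w'$,
$\det\lambda'=A'B'-A^2w'^2$, and
\begin{equation}
\lambda''=A''\theta^2+\frac{2(A^2w')'}{A}\,\theta\,dy+(B''+2Aw'^2)\,dy^2 .
\end{equation}
Since $h_ah_b+2\PP\lambda_{ab}=2\PP A\,\theta_a\theta_b$ and $U_B=2\PP\HH_\PP/B$, the first
equation of (\ref{class2}) reads $\lambda''=-4U_B\theta^2$. This gives (\ref{AB}).

\section*{Appendix II: Proof of Theorem 4}

Differentiating (\ref{I}) along (\ref{Z}), with $p_{BBB}=0$, gives
\begin{equation}
I'=4AB'\left(3p_BU_B+2p\,U_{BB}\right),
\end{equation}
which vanishes under (\ref{cond}). This proves sufficiency.

For necessity we use Darboux's direct method \cite{Whittaker,Hietarinta}, on an open set
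where $Z\ne0$. The system is invariant under $\rho\to-\rho$, so the parts of a constant of
motion that are even and odd in the velocities are conserved separately. The square of a
nonzero odd part is a nontrivial even constant. After eliminating $A'B'=Z$, we may
therefore take $I=pA'^2+eB'^2+W$, where $p$, $e$ and $W$ are functions of $A$ and $B$. Then
\begin{equation}
I'=p_AA'^3+e_BB'^3+\left(p_BZ+2pZ_B+W_A\right)A'+\left(e_AZ+2eZ_A+W_B\right)B'.
\end{equation}
With $B'=Z/A'$ the four terms carry different powers of $A'$, so each vanishes. Thus
$p=p(B)$ and $e=e(A)$, and $W$ exists only if
\begin{equation}\label{darboux}
p_{BB}Z+3p_BZ_B+2pZ_{BB}=e_{AA}Z+3e_AZ_A+2eZ_{AA}.
\end{equation}
Applying $\partial_A\partial_B$ and using $Z_{AB}=0$ gives $p_{BBB}Z_A=e_{AAA}Z_B$. Hence,
for constants $\mu$, $p_2$ and $e_i$,
\begin{equation}
p_{BB}=p_2-4\mu U,\qquad e=-\mu j^2\ln|A|+\tfrac12e_2A^2+e_1A+e_0 .
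\end{equation}
The mixed terms in (\ref{darboux}) now cancel, and its $A$-dependent part requires
\begin{equation}
\frac{e_{AA}-p_2}{A^2}-\frac{6e_A}{A^3}+\frac{12e}{A^4}={\rm const}.
\end{equation}
The logarithm forces $\mu=0$. The left side is then
$(e_2-p_2)/A^2+6e_1/A^3+12e_0/A^4$, so $e_2=p_2$ and $e_1=e_0=0$. Therefore $p$ is a
polynomial of degree at most two and $e=\frac12p_{BB}A^2$. If $p\equiv0$, then $e=0$ and
$W$ is constant, so $I$ is trivial. Otherwise (\ref{darboux}) reduces to
$3p_BU_B+2p\,U_{BB}=0$, whose solution is (\ref{cond}). \eop

\end{document}
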